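\documentclass{article}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\fdd}{\overset{\textrm{f.d.d.}}\Rightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{asum*}{Assumption}

\begin{document}

\title{A short proof of the limit theorems for integrated trawl processes with symmetric L\'evy bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Talarczyk and Treszczotko proved that an integrated trawl process with long memory, driven by a symmetric L\'evy basis with sufficiently many small jumps, converges after rescaling to a continuous stable process with dependent increments. We give a short proof of this functional limit theorem. After a dilation of the plane, the trawl function enters only through the length of an interval, and monotonicity provides a majorant valid at all scales. This one majorant yields both the convergence of finite-dimensional distributions and tightness. The proof needs no decomposition of the L\'evy basis, no stochastic Fubini theorem and no derivative of the trawl function. Other rescalings of the vertical coordinate give the three accompanying theorems, whose limits are stable L\'evy processes.
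\end{abstract}

\medskip
\noindent 2010 \textit{Mathematics Subject Classification}: Primary: 60F17, 60G51. Secondary: 60F05, 60G52, 60G18, 60G57.

\section{Introduction}

A trawl process, in the sense of Barndorff-Nielsen \cite{BN}, records the mass that a homogeneous L\'evy basis $\Lambda$ on $\R^2$ gives to a set sliding along the horizontal axis. For a decreasing integrable function $g$, called the trawl function, it is defined by
\begin{equation}\label{e:X}
X_t=\Lambda(A_t),\qquad A_t=\{(x,y):\ x\le t,\ 0<y\le g(t-x)\}.
\end{equation}
This process is stationary and infinitely divisible. It has long memory when $g(u)$ decays like $u^{-1-\gamma}$ with $0<\gamma<1$.

For such $g$ and symmetric $\Lambda$, Talarczyk and Treszczotko \cite{TT} found the limits in law, as $T\to\infty$, of
\begin{equation}\label{e:YT}
Y_T(t)=\frac1{F_T}\int_0^{Tt}X_s\,ds,\qquad t\ge0,
\end{equation}
for suitable normings $F_T$. Their main theorem gives convergence in the space of continuous functions to a multiple of
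\begin{equation}\label{e:Y}
Y(t)=\int_0^\infty\!\!\int_0^\infty\big(r\wedge t-(r-u)_+\wedge t\big)\,u^{-\frac{2+\gamma}\alpha}\,M_\alpha(dr\,du),
\end{equation}
where $1+\gamma<\alpha<2$ and $M_\alpha$ is a symmetric $\alpha$-stable random measure. The purpose of this note is to prove that theorem, and the other three theorems of \cite{TT}, in a simpler way.

\subsection{Background}

Grahovac, Leonenko and Taqqu \cite{GLT} described the growth of the moments of integrated trawl processes. Doukhan, Jakubowski, Lopes and Surgailis \cite{DJLS} obtained Gaussian and stable limits in discrete time. The process $Y$ is known as the Telecom process. It arises as a limit of renewal reward processes \cite{LT,PT} and of infinite source Poisson models \cite{KT}. For its connection with random measures of sliding sets see Wolpert and Taqqu \cite{WT}.

The proof in \cite{TT} first writes $Y_T$ as a stochastic integral, by a stochastic Fubini theorem and a separate argument for the large jumps. It then takes $u=g^{-1}(y)$ as a variable of integration, which produces the density $T^{2+\gamma}|g'(Tu)|$. Under the assumptions made there, this density is dominated by a multiple of $u^{-2-\gamma}$ only for $u\ge \mathrm{const}/T$. The basis is split into small and large jumps and the range of $u$ is split in two, which leaves four integrals to estimate. Tightness is proved for each part of the basis, with a second splitting of the range of $u$.

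Pakkanen, Passeggeri, Sauri and Veraart \cite{PPSV} later studied partial sums of sampled trawl processes without assuming symmetry. Recently Grahovac and Miki\'c \cite{GM} treated general mixed moving averages, allowing skewness, slowly varying factors and weaker moment conditions. They also use a stochastic Fubini theorem and a decomposition of the basis, and their results concern finite-dimensional distributions only. For the convergence to $Y$ in the space of continuous functions we know of no proof other than that of \cite{TT}.

\subsection{Description of the results}

The four limit theorems below are those of \cite{TT}, with somewhat weaker hypotheses and explicit constants. When $\Lambda$ is symmetric $\alpha$-stable they read as follows.
\begin{itemize}
\item For $\alpha>1+\gamma$ the norming is $T^{1-\gamma/\alpha}$ and the limit is a multiple of $Y$.
\item For $\alpha<1+\gamma$ the norming is $T^{1/\alpha}$ and the limit is an $\alpha$-stable L\'evy process.
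\item For $\alpha=1+\gamma$ the limit is again an $\alpha$-stable L\'evy process, with the norming $(T\log T)^{1/\alpha}$.
\end{itemize}
The remaining theorem covers bases whose L\'evy measure has a finite moment of order $1+\gamma$, and its limit is a $(1+\gamma)$-stable L\'evy process.

The simplification comes from keeping $y$ as the variable of integration. A point $(x,y)$ stays in the trawl during the time interval $[x,x+g^{-1}(y)]$, and it contributes to $\int_0^tX_s\,ds$ in proportion to the overlap of this interval with $[0,t]$. Enlarging $g$ can only enlarge the overlap. Now the inequality $g(u)\le Cu^{-1-\gamma}$ holds for \emph{all} $u>0$, because $g$ is bounded, and it is invariant under the dilation $(x,y)\mapsto(Tx,T^{-1-\gamma}y)$. So a single power function dominates all the rescaled trawls. The main theorem then follows from one application of dominated convergence, and the integral of the majorant is also the bound needed for tightness.

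Several ingredients are borrowed. Reading $(x,y)$ as a customer with arrival time $x$ and service time $g^{-1}(y)$ is the usual picture of an infinite server queue, and elementary bounds for the overlap of two intervals are standard in that setting; see \cite{KT}. From \cite{TT} we keep the use of characteristic functions, the tightness criterion, the separate treatment of $x<0$ in Theorem \ref{T3}, and a logarithmic substitution in the critical case. It is also remarked in \cite[Example 2.1]{TT} that the additional hypothesis $\sup_uu^{2+\gamma}|g'(u)|<\infty$ shortens the proofs. Our point is that its integrated form holds automatically and is enough.

\medskip
Section 2 contains the statements and Section 3 the proofs. The proof of the main theorem is complete at the end of Section \ref{S:main}. Numbers of statements in \cite{TT} refer to the arXiv version of June 2019.

\medskip
\textbf{Notation.} The letter $C$ stands for finite constants that do not depend on $T$ and may vary between occurrences. We write $|E|$ for the area of $E\subset\R^2$ and $\fdd$ for convergence of finite-dimensional distributions. Unless indicated otherwise, $\iint\ldots dx\,dy$ is taken over $\R\times(0,\infty)$.

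\section{Results}

Let $\nu\neq0$ be a symmetric measure on $\R\setminus\{0\}$ with $\int(1\wedge w^2)\,\nu(dw)<\infty$, and put
\[
\psi(\theta)=\int_\R(1-\cos\theta w)\,\nu(dw).
\]
The function $\psi$ is even, continuous and nonnegative, and $\psi(0)=0$. Let $\Lambda$ be an independently scattered random measure, defined on the Borel sets $E\subset\R^2$ of finite area, with $\E e^{i\theta\Lambda(E)}=e^{-|E|\psi(\theta)}$. For finitely many such sets $E_k$ and real numbers $b_k$, passing to disjoint sets gives
\begin{equation}\label{e:simple}
\E\exp\Big(i\sum_kb_k\Lambda(E_k)\Big)=\exp\Big(-\int_{\R^2}\psi\Big(\sum_kb_k\ind_{E_k}\Big)\Big).
\end{equation}
The stable integral in \eqref{e:Y} is that of \cite[Chapter 3]{ST}. It is linear in the integrand and satisfies $\E\exp(i\int f\,dM_\alpha)=\exp(-\int|f|^\alpha)$ for $f\in L^\alpha(\R_+^2)$. By $\xi^{(p)}$ we denote the L\'evy process with $\E\exp(i\theta\xi^{(p)}_t)=\exp(-t|\theta|^p)$.

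\begin{asum*}[$\mathbf G_0$]
The function $g:[0,\infty)\to(0,\infty)$ is continuous and strictly decreasing, and for some $\gamma\in(0,1)$ and $c\in(0,\infty)$,
\[
\lim_{u\to\infty}u^{\beta}g(u)=c,\qquad\text{where }\beta:=1+\gamma .
\]
\end{asum*}

In \cite{TT} the function $g$ is assumed to be continuous, strictly decreasing, integrable and continuously differentiable on $(0,\infty)$, with $u^{2+\gamma}|g'(u)|\to C_g>0$. Then $g(u)=\int_u^\infty|g'|$, so ($\mathbf G_0$) holds with $c\beta=C_g$.

The process $X$ has a c\`adl\`ag modification (Lemma \ref{L:char}), which we use in \eqref{e:YT}. By Fubini's theorem, any other measurable modification gives almost surely the same $Y_T$. The main theorem is the following; compare \cite[Theorem 2.2]{TT}.

\begin{theorem}\label{T1}
Assume \textup{($\mathbf G_0$)}. Suppose that for some $\alpha\in(\beta,2)$, $C_\psi\in(0,\infty)$ and $\kappa>\beta$,
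\begin{equation}\label{e:hyp}
\lim_{|\theta|\to\infty}\frac{\psi(\theta)}{|\theta|^\alpha}=C_\psi
\qquad\text{and}\qquad
\int_{|w|\ge1}|w|^\kappa\,\nu(dw)<\infty .
\end{equation}
Let $F_T=T^{1-\gamma/\alpha}$. Then $Y$ has a continuous version and, for every $\tau>0$, the processes $Y_T$ converge in law in $\mathcal C([0,\tau])$ to $KY$ as $T\to\infty$, where $K^\alpha=c\beta C_\psi$.
\end{theorem}

In the other three theorems the limit has independent increments. They correspond to Theorems 2.6, 2.9 and 2.11 of \cite{TT}.

\begin{theorem}\label{T2}
Assume \textup{($\mathbf G_0$)} and $\int_0^\infty\psi(\theta)\theta^{-1-\beta}d\theta<\infty$. Let $F_T=T^{1/\beta}$. Then $Y_T\fdd K\xi^{(\beta)}$, where $K^\beta=c\beta\int_0^\infty\psi(\theta)\theta^{-1-\beta}d\theta$.
\end{theorem}

\begin{rem}
Theorem 2.6 of \cite{TT} has two alternative sets of hypotheses, and each implies the integral condition above. Thus neither the power bounds on $\psi$ in the first set, nor the monotonicity of $\psi$ and the global bound on $g'$ in the second, are needed.
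\end{rem}

\begin{theorem}\label{T3}
Assume \textup{($\mathbf G_0$)}. Suppose that for some $\alpha\in(0,\beta)$, $C_\alpha\in(0,\infty)$ and $\kappa\in[0,\beta)$,
\[
\lim_{\theta\to0}\frac{\psi(\theta)}{|\theta|^\alpha}=C_\alpha
\qquad\text{and}\qquad
\psi(\theta)\le C(1\vee|\theta|^\kappa),\quad\theta\in\R .
\]
Let $F_T=T^{1/\alpha}$. Then $Y_T\fdd K\xi^{(\alpha)}$, where $K^\alpha=C_\alpha\int_0^{g(0)}g^{-1}(y)^\alpha dy$.
\end{theorem}

\begin{theorem}\label{T4}
Assume \textup{($\mathbf G_0$)} and $\psi(\theta)=|\theta|^\beta$. Let $F_T=(T\log T)^{1/\beta}$. Then $Y_T\fdd K\xi^{(\beta)}$, where $K^\beta=c\beta$.
\end{theorem}

\begin{rem}
In the June 2019 version of \cite{TT} the critical norming is printed as $T^{1/\beta}\log T$, although the computation there uses $F_T^\beta=T\log T$. By Theorem \ref{T4}, the printed norming would give the limit $0$.
\end{rem}

\section{Proofs}

\subsection{General scheme}

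Let $\ell(y)=g^{-1}(y)$ for $0<y\le g(0)$, and $\ell(y)=0$ for $y>g(0)$. Then
\[
A_s=\{(x,y):\ 0<y\le g(0),\ x\le s\le x+\ell(y)\}.
\]
By ($\mathbf G_0$), the constant $B=\sup_{u\ge0}u\,g(u)^{1/\beta}$ is finite. Putting $u=\ell(y)$, we obtain the only two facts about $g$ that the limit theorems require:
\begin{equation}\label{e:ell}
\ell(y)\le By^{-1/\beta}\quad\text{for all }y>0,\qquad
\ell(y)\sim(c/y)^{1/\beta}\quad\text{as }y\to0 .
\end{equation}

For $t,u\ge0$ and $x\in\R$ let $h_t(x,u)$ be the length of $[0,t]\cap[x,x+u]$. Fix $\tau>0$, times $t_1,\dots,t_n\in[0,\tau]$ and real numbers $a_1,\dots,a_n$, and set
\[
a=\sum_{j=1}^na_j\ind_{[0,t_j]},\qquad
h(x,u)=\sum_{j=1}^na_jh_{t_j}(x,u)=\int_x^{x+u}a(s)\,ds .
\]

\begin{lem}\label{L:char}
The process $X$ has a c\`adl\`ag modification. Moreover, we have $\E\exp\big(i\sum_ja_jY_T(t_j)\big)=e^{-I(T)}$, where
\begin{equation}\label{e:I}
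I(T)=T\iint\psi\Big(\frac T{F_T}\,h\Big(x,\frac{\ell(y)}T\Big)\Big)\,dx\,dy .
\end{equation}
\end{lem}

\begin{proof}
In the strip $0<y\le g(0)$ consider the sets of arrivals $U_t=\{0<x\le t\}$ and of departures $V_t=\{0\le x+\ell(y)<t\}$. Then $\ind_{A_t}=\ind_{A_0}+\ind_{U_t}-\ind_{V_t}$, so
\[
X_t=X_0+\Lambda(U_t)-\Lambda(V_t).
\]
Both families of sets increase with $t$ and have area $g(0)t$. Hence $\Lambda(U_t)$ and $\Lambda(V_t)$ are stochastically continuous processes with stationary independent increments. Such processes have c\`adl\`ag modifications \cite[Theorem 11.5]{Sato}, and therefore so does $X$.

Put $R=T\tau$, $\varphi(s)=a(s/T)/F_T$ and $s_k=kR/N$. The Riemann sums $\frac RN\sum_{k=1}^N\varphi(s_k)X_{s_k}$ converge almost surely to $\sum_ja_jY_T(t_j)$ as $N\to\infty$. By \eqref{e:simple}, their characteristic functions at the point $1$ equal $\exp(-\iint\psi(f_N)\,dx\,dy)$, where
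\[
f_N(x,y)=\frac RN\sum_{k=1}^N\varphi(s_k)\ind_{A_{s_k}}(x,y)\longrightarrow\int_x^{x+\ell(y)}\varphi(s)\,ds .
\]
The functions $f_N$ are bounded by $R\sup|\varphi|$ and vanish outside $A_0\cup U_R$, a set of finite area. So we may pass to the limit by bounded convergence. Replacing $x$ by $Tx$ gives \eqref{e:I}.
\end{proof}

It remains to find the limit of $I(T)$. In each theorem this is done by rescaling $y$, or leaving it as it is, and applying dominated convergence.

\subsection{Auxiliary estimates}

The overlap $h_t(x,u)$ is continuous and nondecreasing in $u$, and $|h|\le Ch_\tau$. Also $h_t(x,u)\le t\wedge u$ and $\int_\R h_t(x,u)\,dx=tu$, whence
\begin{equation}\label{e:hp}
\int_\R h_t(x,u)^p\,dx\le tu\,(t\wedge u)^{p-1},\qquad p\ge1 .
\end{equation}
Take $u=By^{-1/\beta}$, integrate in $y$ and substitute $y=(B/t)^\beta z$. For $p>\beta$ and $t>0$ this gives
\begin{equation}\label{e:key}
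\iint h_t(x,By^{-1/\beta})^p\,dx\,dy\le B^\beta t^{p-\gamma}\int_0^\infty\big(z^{-1/\beta}\wedge z^{-p/\beta}\big)\,dz=Ct^{p-\gamma}.
\end{equation}
The last integral is finite because $1<\beta<p$.

\subsection{Proof of Theorem \ref{T1}}\label{S:main}

Decreasing $\kappa$ if necessary, assume that $\beta<\kappa<\alpha$. Since $1-\cos v\le v^2\wedge2|v|^\kappa$, the moment condition in \eqref{e:hyp} gives $\psi(\theta)\le C|\theta|^\kappa$ for $|\theta|\le1$. The limit in \eqref{e:hyp} gives $\psi(\theta)\le C|\theta|^\alpha$ for $|\theta|\ge1$. For $T\ge1$ define
\[
\psi_T(\theta)=T^{-\gamma}\psi(T^{\gamma/\alpha}\theta),\qquad
\ell_T(y)=T^{-1}\ell(T^{-\beta}y).
\]
The two bounds on $\psi$, together with \eqref{e:ell}, show that for all $T\ge1$, $\theta\in\R$ and $y>0$,
\begin{equation}\label{e:dom}
\psi_T(\theta)\le C\big(|\theta|^\alpha+|\theta|^\kappa\big),\qquad
\ell_T(y)\le By^{-1/\beta}.
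\end{equation}
Replacing $y$ by $T^{-\beta}y$ in \eqref{e:I}, we get
\begin{equation}\label{e:I1}
I(T)=\iint\psi_T\big(h(x,\ell_T(y))\big)\,dx\,dy .
\end{equation}

\medskip
\textbf{Step 1. Convergence of finite-dimensional distributions.}
By \eqref{e:ell}, $\ell_T(y)\to(c/y)^{1/\beta}$. Moreover, $\psi_T(\theta_T)\to C_\psi|\theta|^\alpha$ whenever $\theta_T\to\theta$. This follows from \eqref{e:hyp} if $\theta\ne0$, and from \eqref{e:dom} if $\theta=0$. So the integrand in \eqref{e:I1} converges pointwise. By \eqref{e:dom} and the monotonicity of $h_\tau$ in $u$, it is at most
\[
C\,h_\tau(x,By^{-1/\beta})^\alpha+C\,h_\tau(x,By^{-1/\beta})^\kappa,
\]
which is integrable by \eqref{e:key}. Therefore
\begin{align*}
\lim_{T\to\infty}I(T)&=C_\psi\iint\big|h\big(x,(c/y)^{1/\beta}\big)\big|^\alpha dx\,dy\\
&=c\beta C_\psi\int_0^\infty\!\!\int_0^\infty|h(r-u,u)|^\alpha u^{-2-\gamma}\,dr\,du<\infty .
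\end{align*}
Here we substituted $y=cu^{-\beta}$ and $x=r-u$, and used that $h(r-u,u)=0$ for $r\le0$. For $r>0$ we have $h_t(r-u,u)=r\wedge t-(r-u)_+\wedge t$. Hence the integral \eqref{e:Y} is well defined, and $e^{-I(T)}\to\E\exp\big(iK\sum_ja_jY(t_j)\big)$.

\medskip
\textbf{Step 2. Tightness.}
Let $0<t\le\tau$ and apply \eqref{e:I1} to $h=\theta h_t$. The same majorant and \eqref{e:key} give
\[
1-\E\cos(\theta Y_T(t))\le1\wedge I(T)\le1\wedge C\big(|\theta|^\alpha t^{\alpha-\gamma}+|\theta|^\kappa t^{\kappa-\gamma}\big),
\]
with $C$ independent of $\theta$, $t$ and $T\ge1$. Put $z=|\theta|^\kappa t^{\kappa-\gamma}$. Then $|\theta|^\alpha t^{\alpha-\gamma}=z^{\alpha/\kappa}t^{\gamma(\alpha/\kappa-1)}\le Cz^{\alpha/\kappa}$, so the right-hand side is at most $1\wedge C(z^{\alpha/\kappa}+z)\le Cz$. By the truncation inequality for characteristic functions, for all $\lambda>0$,
\[
\PP(|Y_T(t)|\ge\lambda)\le\lambda\int_0^{2/\lambda}\big(1-\E\cos(\theta Y_T(t))\big)\,d\theta\le C\lambda^{-\kappa}t^{\kappa-\gamma}.
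\]
As $X$ is stationary, it follows that
\[
\PP(|Y_T(t)-Y_T(s)|\ge\lambda)\le C\lambda^{-\kappa}|t-s|^{\kappa-\gamma},\qquad s,t\in[0,\tau],\ \lambda>0,\ T\ge1 .
\]
By Kolmogorov's criterion \cite[Theorem 12.3]{Bill}, continuous processes that start at $0$ and satisfy such a bound, with a power of $|t-s|$ greater than $1$, form a tight family in $\mathcal C([0,\tau])$. Here $\kappa-\gamma>1$. By Step 1, every limit point is the law of a continuous version of $KY$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{T2}}

In this and the next two proofs the limit is $K\xi^{(p)}$ for some $p$, so we have to show that $I(T)\to K^p\int|a(x)|^pdx$. All three use the following facts:
\begin{equation}\label{e:avg}
\lim_{u\to0}\frac{h(x,u)}u=a(x)\quad\text{for a.e.\ }x,\qquad
|h(x,u)|\le\frac{Cu}{1+|x|}.
\end{equation}
The first holds because $a$ is a step function. For the second, note that $h_\tau(x,u)=0$ unless $-u\le x\le\tau$. Hence $(1+|x|)h_\tau(x,u)\le(1+\tau+u)(\tau\wedge u)\le(1+2\tau)u$.

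The function $\psi^*(\theta)=\int(2\wedge\theta^2w^2)\,\nu(dw)$ dominates $\psi$ and is nondecreasing in $|\theta|$. By Tonelli's theorem and $0<\beta<2$, the integrals of $\psi$ and of $\psi^*$ against $\theta^{-1-\beta}d\theta$ on $(0,\infty)$ are both positive multiples of $\int|w|^\beta\nu(dw)$. The first is finite by assumption, so the second is finite too. For $\phi\in\{\psi,\psi^*\}$ and $b\in\R$, a substitution gives
\begin{equation}\label{e:hom}
\int_0^\infty\phi(by^{-1/\beta})\,dy=\beta|b|^\beta\int_0^\infty\phi(\theta)\theta^{-1-\beta}d\theta .
\end{equation}

Replace $y$ by $y/T$ in \eqref{e:I}. Then $I(T)=\iint\psi(k_T)\,dx\,dy$, where
\[
k_T(x,y)=T^{1-1/\beta}\,h\big(x,\ell(y/T)/T\big).
\]
By \eqref{e:ell} and \eqref{e:avg}, $k_T\to a(x)(c/y)^{1/\beta}$ almost everywhere, and
\[
\psi(k_T)\le\psi^*\big(Cy^{-1/\beta}/(1+|x|)\big).
\]
This majorant is integrable, by \eqref{e:hom} and because $\int(1+|x|)^{-\beta}dx<\infty$. Dominated convergence and \eqref{e:hom} yield $I(T)\to K^\beta\int|a|^\beta$. \qed

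\subsection{Proof of Theorem \ref{T3}}

Increasing $\kappa$ if necessary, assume that $1\vee\alpha<\kappa<\beta$. Then $\psi(\theta)\le C(|\theta|^\alpha+|\theta|^\kappa)$. By \eqref{e:ell}, $\int_0^\infty\ell^p<\infty$ for $0<p<\beta$. This time we do not rescale $y$, and write
\[
I(T)=\iint T\psi(T^{-1/\alpha}k_T)\,dx\,dy,\qquad k_T(x,y)=Th(x,\ell(y)/T).
\]
By \eqref{e:avg}, $k_T\to a(x)\ell(y)$ almost everywhere and $|k_T|\le C\ell(y)/(1+|x|)$. Also, $k_T=0$ unless $-\ell(y)/T\le x\le\tau$.

On $0\le x\le\tau$ the integrand tends to $C_\alpha|a(x)\ell(y)|^\alpha$ and is at most $C(\ell(y)^\alpha+\ell(y)^\kappa)$ for $T\ge1$. So this part of $I(T)$ tends to $K^\alpha\int|a|^\alpha$.

For every $\varepsilon>0$ there is $C_\varepsilon$ such that $\psi(\theta)\le\varepsilon+C_\varepsilon|\theta|^\kappa$ for all $\theta$. The part of $I(T)$ with $x<0$ is therefore at most
\[
\varepsilon\int_0^\infty\ell(y)\,dy+C\,C_\varepsilon T^{1-\kappa/\alpha}\iint\frac{\ell(y)^\kappa}{(1+|x|)^\kappa}\,dx\,dy .
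\]
Both integrals are finite. Letting $T\to\infty$ and then $\varepsilon\to0$ shows that this part tends to $0$. \qed

\subsection{Proof of Theorem \ref{T4}}

For $u>0$ let $\Phi(u)=u^{-\beta}\int_\R|h(x,u)|^\beta dx$. By \eqref{e:avg} and dominated convergence, $\Phi(u)\to\int|a|^\beta$ as $u\to0$. By \eqref{e:hp}, $\Phi(u)\le C(1\wedge u^{-\gamma})$. Substituting $y=g(0)T^{-s}$ in \eqref{e:I}, we obtain
\[
I(T)=\frac1{\log T}\int_0^{g(0)}\ell(y)^\beta\,\Phi\Big(\frac{\ell(y)}T\Big)\,dy
=\int_0^\infty y\,\ell(y)^\beta\,\Phi\Big(\frac{\ell(y)}T\Big)\,ds .
\]
For fixed $s>0$, \eqref{e:ell} shows that $y\ell(y)^\beta\to c$ and that $\ell(y)/T$ is of order $T^{s/\beta-1}$. Thus the last integrand tends to $c\int|a|^\beta$ if $s<\beta$, and to $0$ if $s>\beta$. For $T\ge e$, again by \eqref{e:ell}, it is at most
\[
C\big(y\ell(y)^\beta\wedge y\ell(y)T^\gamma\big)\le C\big(1\wedge T^{\gamma(1-s/\beta)}\big)\le C\big(1\wedge e^{\gamma(1-s/\beta)}\big),
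\]
which is integrable on $(0,\infty)$. Hence $I(T)\to c\beta\int|a|^\beta$. \qed

\end{document}
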